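\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\M}{\mathsf M}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The proportion of prime patterns that occur in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Green and Tao \cite{GT} showed that the set $\cP$ of primes contains arithmetic progressions of every length. After Zhang's work on bounded gaps \cite{Zha}, Maynard \cite{May} and, independently, Tao showed that for every $m$ it contains infinitely many translates of some $m$-element set. Pintz \cite{Pin15} proved that the two phenomena occur together, and that they do so for a positive proportion of all patterns. We study the size of this proportion.

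Call a finite set $T$ of integers \emph{good} if
\[
\mathcal N(T)=\{n\ge1:\ n+T\subseteq\cP\}
\]
contains arbitrarily long arithmetic progressions. Call it \emph{strongly good} if the same is true of the set $\mathcal N^*(T)$ of those $n$ for which $n+T$ is a string of consecutive primes. A good set is \emph{admissible}, that is, it misses a residue class modulo every prime. Dickson's conjecture would give the converse.

\smallskip\noindent
{\bf Conjecture.} {\it Every admissible set is good.}

\smallskip
This is open for each individual admissible set with two or more elements. Let $G_m(\cA)$ be the number of good $m$-element subsets of $\cA\subset\mathbb Z$, and put
\[
\Delta(m)=\liminf_{r\to\infty}\ \min_{|\cA|=r}\ G_m(\cA)\Big/\binom rm .
\]
Define $G_m^*(\cA)$ and $\Delta^*(m)$ in the same way with strongly good sets. Theorem~1 of \cite{Pin15}, with patterns taken up to translation, says that $\Delta(m)>0$, and its proof gives $\Delta^*(m)>0$. That proof finds one strongly good $m$-element subset in every admissible set of size $k=\lceil Cm^2e^{4m}\rceil$ and then applies Maynard's double counting. The resulting bound is
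\begin{equation}\label{old}
\Delta(m)\ge\Delta^*(m)\ge\exp\bigl(-(4+o(1))m^2\bigr).
\end{equation}

The value of $k$ in the Maynard--Tao theorem has since been reduced \cite{Pol,BI,Sta}; for instance, Stadlmann obtains $k\ll e^{3.8075m}$. Such reductions affect only the constant $4$ in \eqref{old}. Granville, Kane, Koukoulopoulos and Lemke Oliver \cite{GKKL} investigated what proportion can be deduced from the existence of one pattern in each admissible $k$-element set. As long as $k$ is exponential in $m$, it has the shape $\exp(-cm^2)$, even if no progressions are required. More is known for $m=2$. The second moment method of Banks, Freiberg and Maynard \cite{BFM} was refined by Merikoski \cite{Mer}, and Li and Ma \cite{LM} used it to show that the Polignac numbers have lower density at least $1/6$.

Our aim is to determine $\Delta(m)^{1/m}$ up to a constant factor.

\begin{theorem}\label{th1}
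Let $\gamma$ be Euler's constant. As $m\to\infty$,
\begin{equation}\label{main}
\Bigl(\frac5{16}+o(1)\Bigr)\frac{e^{-\gamma}}{\log m}\ \le\ \Delta(m)^{1/m}\ \le\ \bigl(1+o(1)\bigr)\frac{e^{-\gamma}}{\log m}.
\end{equation}
In particular $\Delta(m)=\exp(-m\log\log m+O(m))$. For consecutive primes,
\[
\Delta^*(m)\ge\exp\bigl(-(1+o(1))\,m\log m\bigr).
\]
\end{theorem}

The upper bound is just the count of admissible sets, which is in \cite{GKKL}. Hence a proportion at least $(5/16+o(1))^m$ of the admissible $m$-element subsets of a long interval are good. This appears to be new even for the weaker property of having infinitely many prime translates. We are not able to replace $5/16$ by the conjectural value $1$, and we do not determine the order of $\log\Delta^*(m)$.

\section{Preparation. Deduction of Theorem \ref{th1} from Theorem \ref{th2}}

Theorem \ref{th1} will follow from a result about admissible sets.

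\begin{theorem}\label{th2}
Let $m\ge1$ and $\eps>0$, and let $\cH$ be an admissible set of size $k\ge k_0(m,\eps)$. Then:
\begin{itemize}
\item[\rm(a)] $G_m(\cH)\ge\bigl((5/16)^{m-1}-\eps\bigr)\binom km$;
\item[\rm(b)] there is $\cB\subseteq\cH$ with $|\cB|\ge(5/16-\eps)k$ and $G_m(\cB)\ge(1-\eps)\binom{|\cB|}m$;
\item[\rm(c)] $G_m^*(\cH)\ge(c_0/m)^m\binom km$, where $c_0>0$ is an absolute constant.
\end{itemize}
\end{theorem}

The constant $5/16$ is half of a level of distribution, which we now define. Fix a smooth function $W\ge0$ supported in $[1,2]$ with $\int W=1$. We call $\theta\in(0,1)$ a \emph{pair level} if there are $\delta>0$ and $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=\theta$ such that, for each integer $h\ne0$,
\begin{equation}\label{level}
\sum_{\substack{d\le N^{\theta_1},\ \ell\le N^{\theta_2},\ c\le N^{\theta}\\ (d\ell,c)=(d\ell c,q)=1}}
\alpha_d\beta_\ell\lambda_c
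\Biggl(\sum_{\substack{n\equiv a\ (\mathrm{mod}\ q)\\ d\ell\mid n,\ c\mid n+h}}W\Bigl(\frac nN\Bigr)-\frac N{qd\ell c}\Biggr)\ll_h N^{1-\delta}
\end{equation}
uniformly for $q\le N^\delta$, all $a$, and all complex coefficients bounded by $1$. The expression in brackets is $O(1)$, so every $\theta<1/2$ is a pair level. In Section~\ref{sec5} we deduce the following from estimates of Pascadi.

\begin{lemma}\label{Llevel}
Every $\theta<5/8$ is a pair level.
\end{lemma}

\noindent{\bf Remark.}
\begin{itemize}
\item[(i)] We prove (a) and (b) with $\theta/2$ in place of $5/16$ for every pair level $\theta$. Without Lemma \ref{Llevel}, both theorems therefore hold with $1/4$ in place of $5/16$.
\item[(ii)] If every $\theta<1$ is a pair level, the proportion in (a) becomes $2^{1-m}-\eps$. Heuristically this is the limit of sieve methods: if $\cH$ is cut into halves, the parity obstruction (cf.\ \cite{Pol}) stands in the way of producing a pattern that meets both.
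\item[(iii)] For $m=2$, and without progressions, the larger proportion $1/3-\eps$ follows from \cite{Mer} and the Erd\H os--Stone theorem. The interest of (a) lies in $m\ge3$.
\end{itemize}

Passing from an arbitrary set to a subset whose $k$-element subsets are all admissible may cost a factor $(\log k)^m$ in the count. This is too much, since our $k$ is very large. The next lemma avoids any dependence on $k$. Averaging over sifted sets is also used in \cite{GKKL}.

\begin{lemma}\label{Ltransfer}
Let $m$ be large, $k\ge m$ and $\beta>0$. Let $\cG$ be a family of $m$-element sets such that every admissible $k$-element set contains at least $\beta\binom km$ members of $\cG$. Then every set $\cA$ of $r\ge r_0(k,\beta)$ integers contains at least
\[
\beta^{1+o(1)}\Bigl(\frac{e^{-\gamma}+o(1)}{\log m}\Bigr)^m\binom rm
\]
members of $\cG$. The terms $o(1)$ tend to $0$ as $m\to\infty$, uniformly in $k$ and $\beta$.
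\end{lemma}

\begin{proof}
For each prime $p\le2m$ in turn, delete the least populated class modulo $p$. For $2m<p\le k$ put $q_p=(p+1)/2$. Delete $O_k(1)$ further elements, so that the size of the remaining set $\cA_1$ is divisible by every $q_p$. By Mertens' theorem,
\begin{equation}\label{A1}
|\cA_1|\ge(e^{-\gamma}+o(1))\,r/\log m .
\end{equation}

Let $2m<p\le k$. Each of the $q_p$ least populated classes modulo $p$ has at most $|\cA_1|/(p-q_p+1)=|\cA_1|/q_p$ elements. So we can partition $\cA_1$ into $q_p$ cells of equal size, each containing all the elements of $\cA_1$ in some class modulo $p$. Delete one cell at random, independently for each $p$, and let $\cA_2$ be what remains. All $k$-element subsets of $\cA_2$ are admissible. Averaging over them, we see that at least $\beta|\cA_2|^m-O_k(r^{m-1})$ ordered $m$-tuples from $\cA_2$ form members of $\cG$. By Jensen's inequality,
\[
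\E|\cA_2|^m\ge|\cA_1|^m\prod_p(1-1/q_p)^m .
\]

A tuple that meets $v_p$ cells of the partition belonging to $p$ survives with probability $\prod_p(1-v_p/q_p)\le\prod_p(1-1/q_p)^{v_p}$. Also $(1-1/q_p)^{-1}\le e^{3/p}$. Hence, for $r$ large and independent uniform $x_1,\dots,x_m\in\cA_1$,
\begin{equation}\label{preH}
\frac\beta2\le\E\Bigl[1_{\cG}(\{x_1,\dots,x_m\})\prod_{2m<p\le k}e^{3(m-v_p)/p}\Bigr].
\end{equation}
Given the earlier points, $x_i$ falls in an occupied cell with probability at most $2m/p$. Therefore $\E(p/m)^{m-v_p}\le3^m$. Put $w_p=3/(p\log(p/m))$. Summing over the ranges $2^jm<p\le2^{j+1}m$ gives
\[
w:=\sum_{2m<p\le k}w_p\ll\sum_{j\ge1}\frac1{j(j+\log m)}\ll\frac{\log\log m}{\log m}.
\]
H\"older's inequality with exponents $1/(1-w)$ and $1/w_p$ turns \eqref{preH} into
\[
\beta/2\le\PP\bigl(\{x_1,\dots,x_m\}\in\cG\bigr)^{1-w}\,3^{mw}.
\]
Together with \eqref{A1}, this proves the lemma.
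\end{proof}

By Theorem \ref{th2}, the lemma applies to good sets with $\beta=(5/16)^m$ and to strongly good sets with $\beta=(c_0/m)^m$. This gives both lower bounds of Theorem~\ref{th1}. For the upper bound take $\cA=\{1,\dots,r\}$. By the Chinese remainder theorem, the limiting proportion of admissible $m$-element subsets is at most
\[
\prod_{p\le m/\log m}p\Bigl(1-\frac1p\Bigr)^m=\Bigl(\frac{e^{-\gamma}+o(1)}{\log m}\Bigr)^m .
\]

\section{First part of the proof of Theorem \ref{th2}}\label{sec3}

Fix a pair level $\theta$. After a translation, $\cH$ consists of non-negative integers. Let $P^-(n)$ be the least prime factor of $n$, and write $x_+=\max(x,0)$. As in \cite{TZ}, we regard the Maynard--Tao weights as a probability measure. The next lemma, proved in Section \ref{sec4}, collects what we need from the sieve.

\begin{lemma}\label{Lsieve}
Let $\eps>0$ and $t_0\ge1$, and let $\cH$ be admissible of size $k\ge k_1(\theta,\eps,t_0)$. There is $\zeta>0$ such that, for every large $N$, there are a number $\rho\asymp\sqrt{\log k}/k$ and a probability measure $\PP$ on
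\[
\Omega=\Bigl\{N\le n\le2N:\ P^-\Bigl(\prod_{h\in\cH}(n+h)\Bigr)\ge N^\zeta\Bigr\}
\]
with the following properties. Each $n$ has mass $O_{\cH,\zeta}((\log N)^k/N)$, and the random set $S=\{h\in\cH:n+h\in\cP\}$ satisfies
\begin{align}
|\PP(h\in S)-\rho|&\le\eps\rho&&(h\in\cH),\label{P1}\\
\PP(T\subseteq S)&\le(At\rho)^t&&(T\subseteq\cH,\ |T|=t\le t_0),\label{P2}\\
\E\Bigl(|S\cap I|-\frac2\theta\rho|I|\Bigr)_+^2&\le\eps(k\rho)^2&&(I\subseteq\cH).\label{P3}
\end{align}
The constant $A$ and the constants in the estimate for $\rho$ are absolute.
\end{lemma}

The progressions come from Pintz's extension of the Green--Tao theorem, which is Theorem 5 of \cite{Pin10} and is also quoted in \cite{Pin15}.

\smallskip\noindent
{\bf Main Lemma} (Pintz). {\it Let $\cH$ be admissible of size $k$, and let $c_1,c_2>0$. Suppose that every $n\in\mathcal N\subseteq\mathbb N$ satisfies $P^-(\prod_{h\in\cH}(n+h))\ge n^{c_1}$, and that $|\mathcal N\cap[1,X]|\ge c_2X/(\log X)^k$ for all large $X$. Then $\mathcal N$ contains arbitrarily long arithmetic progressions.}

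\smallskip
Let $\mathcal E$ be the union of the sets $\mathcal N(T)$ with $T\subseteq\cH$ not good and the sets $\mathcal N^*(T)$ with $T\subseteq\cH$ not strongly good. The union is finite, so by van der Waerden's theorem $\mathcal E$ does not contain arbitrarily long progressions. By the Main Lemma, the number of $n\in\mathcal E\cap[1,X]$ with $P^-(\prod(n+h))\ge n^{\zeta/2}$ is $o(X/(\log X)^k)$ along some sequence $X\to\infty$. Taking $N=X/2$, we obtain
\begin{equation}\label{bad}
\liminf_{N\to\infty}\PP(n\in\mathcal E)=0 .
\end{equation}

The main step is to show that the loss $(Am)^m$ in \eqref{P2} drops to $(2/\theta)^{m-1}$ on average over any dense family of $m$-tuples. Put $\Lambda=k\rho$. Let $u$ be the uniform probability measure on $\cH$, and let $\mu$ be the random measure that gives mass $1/\Lambda$ to each point of $S$. We write $u^m(f)$ and $\mu^m(f)$ for integrals against the product measures.

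\begin{lemma}\label{Lkey}
Fix $m$. Consider a sequence of sets $\cH$ and random subsets $S$ satisfying \eqref{P1}--\eqref{P3}, along which $\eps\to0$, $t_0\to\infty$ and $\Lambda\to\infty$. Then, uniformly for $f:\cH^m\to[0,1]$,
\[
\E\,\mu^m(f)\le(2/\theta)^{m-1}u^m(f)+o(1).
\]
\end{lemma}

\begin{proof}
Let $w=\mu(\cH)$. By \eqref{P2} we have $\E w^t\ll_t1$ for fixed $t$. The $t$-tuples with a repeated entry have $\mu^t$-measure at most $t^2w^{t-1}/\Lambda$. Hence, for uniformly bounded $F\ge0$,
\begin{equation}\label{crude}
\E\,\mu^t(F)\le(At)^tu^t(F)+o(1).
\end{equation}

We use induction on $m$, the case $m=1$ being \eqref{P1}. Write $f=f(v,x)$ with $v\in\cH^{m-1}$ and $x\in\cH$. Fix $\alpha\in(0,1)$, choose an integer $s$ so large that
\begin{equation}\label{schoice}
3(Ams)^{ms}\alpha^{-s}(1+\alpha)^{-s^2}\le\alpha^2,
\end{equation}
and put $\tau=s^{-2}2^{-s^2}$.

Given a partition $I_1,\dots,I_J$ of $\cH$, let $f_0(v,x)$ be the average of $f(v,\cdot)$ over the part containing $x$, and let $g=f-f_0$. There is a partition with $J\le2^{1/\tau^2}$ for which
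\begin{equation}\label{cut}
\bigl|u^m\bigl(g(v,x)a(v)b(x)\bigr)\bigr|\le\tau\qquad\text{whenever }0\le a,b\le1 .
\end{equation}
This is the weak regularity argument of Frieze and Kannan \cite{FK}. If \eqref{cut} fails, it fails for indicator functions $a,b$. Refining the partition by $b$ then raises $u^m(f_0^2)\in[0,1]$ by at least $\tau^2$, so this can happen at most $\tau^{-2}$ times.

We first bound the contribution of $g$. Since $|g|\le1$, the function
\[
\Pi(v_1,\dots,v_s,x_1,\dots,x_s)=\prod_{i,j\le s}\bigl(1+g(v_i,x_j)\bigr)
\]
on $\cH^{ms}$ is non-negative. Remove its factors one at a time. When all variables except $v_i,x_j$ are fixed, any product of factors other than the $(i,j)$-th has the form $2^{s^2}a(v_i)b(x_j)$ with $0\le a,b\le1$. So \eqref{cut} gives $u^{ms}(\Pi)\le1+s^22^{s^2}\tau=2$. By \eqref{crude}, eventually
\[
\E\,\mu^{ms}(\Pi)\le3(Ams)^{ms}.
\]
On the other hand, if $w>0$, two applications of Jensen's inequality give
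\[
\mu^{ms}(\Pi)\ge w^{ms}\bigl(1+w^{-m}\mu^m(g)\bigr)^{s^2}.
\]
If $\mu^m(g)>\alpha(1+w^m)$, then $w^m>\alpha$ and the right side exceeds $\alpha^s(1+\alpha)^{s^2}$. By \eqref{schoice} and Markov's inequality, this event has probability at most $\alpha^2$. Since always $\mu^m(g)\le w^m$, Cauchy's inequality yields
\begin{equation}\label{gpart}
\E\,\mu^m(g)\le\alpha(1+\E w^m)+\alpha(\E w^{2m})^{1/2}\ll_m\alpha .
\end{equation}

Next let $\bar f(v)$ be the average of $f(v,\cdot)$ over $\cH$. The function $f_0(v,\cdot)$ is constant on each $I_j$ and has values in $[0,1]$, so
\[
\mu^m(f_0)\le\frac2\theta\,\mu^{m-1}(\bar f)+w^{m-1}\sum_{j\le J}\Bigl(\mu(I_j)-\frac2\theta u(I_j)\Bigr)_+ .
\]
As $J$ is bounded, the last term has expectation $o(1)$ by \eqref{P3} and Cauchy's inequality. Apply the induction hypothesis to $\bar f$, add \eqref{gpart}, and let $\alpha\to0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th2}(a).}
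Take any sequence of admissible sets with $k\to\infty$. Apply Lemma \ref{Lsieve} with $\eps\to0$ and $t_0\to\infty$ sufficiently slowly. For each set, use \eqref{bad} to choose $N$ with $\PP(n\in\mathcal E)\le k^{-m}$. Let $f$ be the indicator function of the ordered $m$-tuples of distinct elements that form a good set. If $n\notin\mathcal E$, then all subsets of $S$ are good. Hence
\[
\E\,\mu^m(1-f)\le O_m(1/\Lambda)+k^{-m}(k/\Lambda)^m=o(1).
\]
Also $\E\,\mu^m(1)=\E w^m\ge(\E w)^m=1+o(1)$. Lemma \ref{Lkey} now gives $u^m(f)\ge(\theta/2)^{m-1}-o(1)$. By Lemma \ref{Llevel} we may take $\theta$ arbitrarily close to $5/8$. \qed

\medskip\noindent{\it Proof of Theorem \ref{th2}(b).}
We use the conditioning argument known as correlation rounding \cite{RT}. Write $\mathbf H$ for entropy and $\KL$ for relative entropy. Let $s$ be large, $t=s^2$ and $\lambda=\log(2/\theta)$. By the proof of (a), if $k$ is large, at least $(e^{-\lambda}k)^t$ ordered $t$-tuples of distinct elements of $\cH$ form good sets. Choose $(x_1,\dots,x_t)$ uniformly among them, and put
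\[
a_j=\log k-\mathbf H(x_{j+1}\mid x_1,\dots,x_j)\qquad(0\le j<t).
\]
These numbers are non-negative, they are non-decreasing by symmetry, and their sum is at most $t\lambda$. So $a_s\le\lambda s/(s-1)$, and there is $j\le s-m$ with $a_{j+m}-a_j\ll1/s$. In this proof the implied constants depend on $m$ and $\theta$.

Condition on $x_1,\dots,x_j$. Let $\nu_m$ be the conditional law of $(x_{j+1},\dots,x_{j+m})$, and let $\nu$ be its common marginal. Then
\[
\E\KL(\nu\|u)=a_j,\qquad \E\KL(\nu_m\|\nu^m)=\sum_{0\le i<m}(a_{j+i}-a_j)\ll1/s .
\]
Hence we can fix $x_1,\dots,x_j$ so that
\begin{equation}\label{pin}
\KL(\nu\|u)+s^{1/2}\KL(\nu_m\|\nu^m)\le\lambda+O(s^{-1/2}).
\end{equation}
Subsets of good sets are good, so $\nu_m$ is supported on good tuples. By \eqref{pin} and Pinsker's inequality, the other tuples have $\nu^m$-measure $O(s^{-1/4})$.

Put $\tau=s^{-1/(8m)}$ and $\cB=\{x:\nu(x)\ge\tau/k\}$. Then only $O(s^{-1/8}k^m)$ of the $m$-element subsets of $\cB$ fail to be good. Since $\nu(\cB)\ge1-\tau$, conditioning on membership of $\cB$ gives
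\[
\KL(\nu\|u)\ge(1-\tau)\log(k/|\cB|)-O(\tau\log(1/\tau)).
\]
By \eqref{pin}, $|\cB|/k\ge\theta/2-o(1)$ as $s\to\infty$. Take $s$ large and $\theta$ close to $5/8$. \qed

\medskip\noindent{\it Proof of Theorem \ref{th2}(c).}
If $k$ is large in terms of $m$, we can choose $K\ge k$ so that the number $\rho\asymp\sqrt{\log K}/K$ given by Lemma \ref{Lsieve} for sets of size $K$ satisfies $4m\le k\rho\ll m$. Enlarge $\cH$ to an admissible set of size $K$ by adding integers that exceed $\max\cH$ and are congruent to $\max\cH$ modulo $K!$. Apply Lemma \ref{Lsieve} to the enlarged set, with $\theta=1/4$, $\eps=1/2$ and $t_0=m$.

Let $\mathcal E'$ be the set of $n\in\Omega$ for which $n+h$ is prime for some $h\notin\cH$ between $\min\cH$ and $\max\cH$. As in \cite{Pin15}, the upper bound sieve gives $|\mathcal E'|\ll N/(\log N)^{K+1}$, so $\PP(\mathcal E')\to0$. By \eqref{bad} we can choose $N$ with $\PP(\mathcal E\cup\mathcal E')\le1/k$.

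For $n\notin\mathcal E\cup\mathcal E'$, any $m$ successive elements of $S\cap\cH$ form a strongly good set, and there are at least $|S\cap\cH|-m+1$ such sets. So the expected number of strongly good $m$-element subsets of $S\cap\cH$ is at least $k\rho/2-m\ge1$. By \eqref{P2},
\[
G_m^*(\cH)\ge(Am\rho)^{-m}\ge\Bigl(\frac{c_0ek}{m^2}\Bigr)^m\ge\Bigl(\frac{c_0}m\Bigr)^m\binom km
\]
with an absolute constant $c_0>0$. \qed

\section{Proof of Lemma \ref{Lsieve}}\label{sec4}

Write $\cH=\{h_1,\dots,h_k\}$. Take $\theta_1,\theta_2,\delta$ as in \eqref{level}, with $\delta<\min(1/4,1-\theta)$, and put $\kappa=\delta/16$. We choose a small $\eta>0$ in terms of $\theta$ and $\eps$, then a large $k$, then a small $\zeta$, and finally a large $N$. Put
\[
z=N^\zeta,\qquad y=N^\eta .
\]
In this section $o(1)$ denotes a quantity that tends to $0$ when first $N\to\infty$ and then $\zeta\to0$. An integer is \emph{rough} if it has no prime factor below $z$.

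We use the fundamental lemma \cite[Fundamental Lemma 6.3]{IK}. For a sieve of bounded dimension with density $g$ and sifting primes below $z_0$, and for $s\ge2$, it provides upper and lower bound weights $\lambda^\pm_d$, bounded by $1$ and supported on $d\le z_0^s$, such that
\[
\sum_d\lambda^\pm_dg(d)=(1+O(e^{-s}))\prod_p(1-g(p)).
\]

A \emph{divisor sum of level $t$} is a function
\[
F(x_1,\dots,x_k)=\sum_{d_i\mid x_i\ \forall i}\xi(d_1,\dots,d_k),
\]
where $\xi$ is supported on tuples whose product $d$ is rough and at most $N^t$, and $|\xi|\le(\tau(d)/\zeta)^B$ with $B$ independent of $\zeta$ and $N$. Here $\tau$ is the divisor function. A product of divisor sums is a divisor sum, and the levels add. The mean value of $F$ over $\mathbb Z^k$ is
\[
\M(F)=\sum\frac{\xi(d_1,\dots,d_k)}{d_1\cdots d_k}.
\]
We also view $F$ as a function of $n$ by putting $x_i=n+h_i$. Let $\nu_p$ be the number of classes modulo $p$ met by $\cH$, and define
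\[
\langle F\rangle=\frac1{NV}\sum_{n\in\Omega}W\Bigl(\frac nN\Bigr)F,\qquad V=\prod_{p<z}\Bigl(1-\frac{\nu_p}p\Bigr)\asymp_{\cH,\zeta}(\log N)^{-k}.
\]

\medskip\noindent{\bf A majorant for the primes.}
We shall obtain \eqref{P3} from the variance of an upper bound sieve. For unweighted short intervals this idea goes back to Friedlander \cite{Fri}, and Matom\"aki \cite{Mat} took it beyond level $1/2$ by means of Kloosterman sums.

Let $\bar p$ be the least power of $2$ that is at least $p$. Let $\lambda_d=(-1)^r$ if $d=p_1\cdots p_r$ with $N^{\theta/3}>p_1>\dots>p_r\ge y$ and
\begin{equation}\label{rosser}
\bar p_1\cdots\bar p_{l-1}\,\bar p_l^{\,3}\le N^\theta\qquad\text{for all odd }l\le r,
\end{equation}
and let $\lambda_d=0$ otherwise. Put $\sigma(x)=\sum_{d\mid x}\lambda_d$. The truncation occurs only at odd steps, so this is an upper bound sieve. In particular $\sigma\ge0$, and $\sigma=1$ at primes $x\ge N$.

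These weights differ from those of the linear sieve only if $p_1\cdots p_{l-1}p_l^3\asymp_\eta N^\theta$ for some $l$. The sum of $1/d$ over such $d$ is $O_\eta(1/\log N)$. The upper bound function of the linear sieve equals $2e^\gamma/3$ at $3$ (see \cite[Chapters 11 and 12]{FI}), and $\prod_{y\le p<N^{\theta/3}}(1-1/p)\to3\eta/\theta$. Thus
\begin{equation}\label{Msigma}
\M(\sigma)=C'e^\gamma\eta,\qquad0\le C'\le2/\theta+o(1).
\end{equation}

We claim that if $i\ne j$ and $q\le N^\delta$ has all its prime factors below $y$, then
\begin{equation}\label{sigmaAP}
\sum_{n\equiv a\ (\mathrm{mod}\ q)}W\Bigl(\frac nN\Bigr)\sigma(n+h_i)\sigma(n+h_j)=\frac Nq\M(\sigma)^2+O\Bigl(N^{1-3\delta/4}+\frac{N^{1-\eta/2}}q\Bigr).
\end{equation}
To see this we factor the weights, following Iwaniec \cite{Iwa}. By \eqref{rosser} we have $\bar p_1\cdots\bar p_{l-1}\bar p_l^{\,2}\le N^\theta$ for all $l\le r$. So the $\bar p_l$ can be placed one after another into two groups with products at most $N^{\theta_1}$ and $N^{\theta_2}$.

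Call the multiset $\{\bar p_1,\dots,\bar p_r\}$ the type of $d$. There are $(\log N)^{O_\eta(1)}$ types, and $\lambda_d$ is constant on each. On squarefree integers, the convolution of the indicator functions of two types is a positive integer multiple of the indicator function of their union. Hence $\lambda$ agrees on squarefree integers with a sum of $(\log N)^{O_\eta(1)}$ convolutions $\alpha*\beta$ of the kind allowed in \eqref{level}, all supported on products of primes in $[y,N^{\theta/3})$.

Substitute this sum for $\lambda$ in $\sigma(n+h_i)$. This affects only those $n$ for which $p^2\mid n+h_i$ for one of these primes, and there are $O(N/(qy)+N^{1/3})$ such $n$ in the progression. Now apply \eqref{level} with $h=h_j-h_i$, noting that the shift by $h_i$ changes $W(n/N)$ by $O(1/N)$. Terms with $(d\ell,c)>1$ have no solutions $n$, because $y>|h|$. In the main term, restoring those terms and removing the non-squarefree $d\ell$ costs $O(N^{1-\eta/2}/q)$. This proves \eqref{sigmaAP}.

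\begin{lemma}\label{Lindep}
Let $F$ be a divisor sum of fixed level $t$.
\begin{itemize}
\item[\rm(a)] If $t<1$, then $\langle F\rangle=\M(F)+o(1)$.
\item[\rm(b)] If $t\le1/4$ and $\xi$ is supported on $d_i=1$, then
$\langle F\,1_{\cP}(x_i)\rangle=e^\gamma\zeta\,\M(F)+o(1)$.
\item[\rm(c)] If $t\le\delta/4$, $\xi$ involves only primes below $y$, and $i\ne j$, then
$\langle F\sigma(x_i)\sigma(x_j)\rangle=\M(F)\M(\sigma)^2+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Tuples $(d_1,\dots,d_k)$ that are not pairwise coprime contribute nothing to the left sides, since $z>\max|h_i-h_j|$. They contribute $o(1)$ to $\M(F)$. Every other tuple restricts $n$ to one class modulo $d=d_1\cdots d_k$. On this class consider the non-negative weight $W(n/N)$, multiplied in the three cases by $1$, by $1_{\cP}(n+h_i)$, or by $\sigma(n+h_i)\sigma(n+h_j)$. Detect $n\in\Omega$ by the fundamental lemma with level $N^{t'}$, where $t'$ is $(1-t)/2$, $1/8$ or $\delta/4$ respectively.

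The sieve density is $\nu_p/p$ in (a) and (c), and $(\nu_p-1)/(p-1)$ in (b). The three main terms are therefore asymptotic, as $N\to\infty$, to
\[
\frac{NV}d,\qquad\frac{NV}{\varphi(d)\log N}\prod_{p<z}\Bigl(1-\frac1p\Bigr)^{-1}\sim e^\gamma\zeta\,\frac{NV}d,\qquad\M(\sigma)^2\,\frac{NV}d .
\]
Each modulus occurs in the remainders with divisor-bounded multiplicity. So the remainders total $O(N/(\log N)^{k+1})$: trivially in (a), by the Bombieri--Vinogradov theorem in (b), and by \eqref{sigmaAP} in (c).

Finally, the fundamental lemma introduces a relative error $O_{\cH}(e^{-t'/\zeta})$ in each main term. Since $d$ is rough, Mertens' theorem gives $\sum|\xi|/d\ll\zeta^{-B'}$ with $B'$ independent of $\zeta$. As $\zeta^{-B'}e^{-t'/\zeta}\to0$, these errors total $o(1)$ after division by $NV$.
\end{proof}

\noindent{\bf The weights.}
We use a version of the Maynard--Tao weights, written in Selberg's diagonal form. For squarefree $d$ put
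\[
\psi_d(x)=\varphi(d)^{-1/2}\prod_{p\mid d}(1-p\,1_{p\mid x}).
\]
These functions are orthonormal with respect to $\M$. Let $a=k^{-1}(\log k)^{-3/2}$ and $b=k^{-1/2}$, and let $\mathcal D$ be the set of squarefree rough integers in $(N^a,N^b]$. Put $t_d=\log d/\log N$ and $Z_j=\sum_{d\in\mathcal D}\varphi(d)^{-1}t_d^{-j}$. For $x\ge z^2$ there are $\asymp x/\log z$ rough integers up to $x$. So, for $\zeta<a/2$ and $N$ large, partial summation gives
\[
Z_1\asymp(\log k)/\zeta,\qquad Z_2\asymp1/(a\zeta).
\]
For $d\in\mathcal D$ let $c_d=(Z_2\varphi(d))^{-1/2}t_d^{-1}$. Define
\[
v=\sum_{d\in\mathcal D}c_d\psi_d(1)=Z_1Z_2^{-1/2},\qquad\rho=e^\gamma\zeta v^2 .
\]
Then, with absolute constants,
\begin{equation}\label{cd}
\sum c_d^2=1,\qquad\sum c_d^2t_d=\frac{Z_1}{Z_2}\asymp\frac1{k\sqrt{\log k}},\qquad\rho\asymp\frac{\sqrt{\log k}}k .
\end{equation}
Put
\[
U(x_1,\dots,x_k)=\sum_{\substack{d_1,\dots,d_k\in\mathcal D\\ d_1\cdots d_k\le N^\kappa}}\ \prod_{i=1}^kc_{d_i}\psi_{d_i}(x_i).
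\]
Expanding the $\psi_d$ shows that $U$ is a divisor sum of level $\kappa$ with coefficients $O_k(\zeta^{-k})$. In particular $U\ll_{k,\zeta}1$ on $\Omega$.

For $T\subseteq\{1,\dots,k\}$, let $U_T$ be obtained from $U$ by setting $x_i=1$ for $i\in T$. We take $k$ so large that $b<\eta$. Then $U=U_T$ whenever $P^-(x_i)\ge y$ for all $i\in T$. By orthonormality,
\[
\M(U_T^2)=\sum_{(d_i)_{i\notin T}}\ \prod_{i\notin T}c_{d_i}^2\Biggl(\sum_{\substack{(d_i)_{i\in T}\\ d_1\cdots d_k\le N^\kappa}}\ \prod_{i\in T}c_{d_i}\psi_{d_i}(1)\Biggr)^2 .
\]
The inner sum lies between $0$ and $v^{|T|}$. It equals $v^{|T|}$ if $b|T|\le\kappa/2$ and $\sum_{i\notin T}t_{d_i}\le\kappa/2$. By \eqref{cd} and Markov's inequality, the tuples violating the second condition have total weight $O(1/(\kappa\sqrt{\log k}))$. So, for $k$ large,
\begin{equation}\label{UT}
(1-\eta)v^{2|T|}\le\M(U_T^2)\le v^{2|T|}\qquad(|T|\le\max(t_0,2)).
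\end{equation}

Let $\PP$ be the probability measure on $\Omega$ proportional to $W(n/N)U^2$. By Lemma \ref{Lindep}(a) and \eqref{UT}, $\langle U^2\rangle=1+O(\eta)$. This gives the stated bound for the mass of each $n$. Note that $\rho$ stays bounded away from $0$ as $\zeta\to0$, so the terms $o(1)$ are negligible in what follows. By Lemma \ref{Lindep}(b),
\[
\langle U^21_{\cP}(x_i)\rangle=\langle U_{\{i\}}^21_{\cP}(x_i)\rangle=(1+O(\eta))\rho ,
\]
and \eqref{P1} follows.

For \eqref{P2}, let $|T|=t\le t_0$. Let $s_t(x)$ be the upper bound sieve of the fundamental lemma for the primes in $[z,N^{1/(4t)})$, with weights supported up to $N^{1/(2t)}$. Then $s_t\ge1_{\cP}$ on $[N,\infty)$, and $\M(s_t)\ll t\zeta$ with an absolute constant. By Lemma \ref{Lindep}(a),
\[
\Bigl\langle U^2\prod_{i\in T}1_{\cP}(x_i)\Bigr\rangle\le\Bigl\langle U_T^2\prod_{i\in T}s_t(x_i)\Bigr\rangle\le\bigl(v^2\M(s_t)\bigr)^t+o(1).
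\]
Since $v^2\M(s_t)\ll t\rho$, this proves \eqref{P2}.

For \eqref{P3}, put $Y_i=\sigma(x_i)1_{P^-(x_i)\ge y}$. On $\Omega$ we have $1_{\cP}(x_i)\le Y_i\le2^{2/\eta}$. Let $s^\pm(x)$ be the upper and lower bound sieves of the fundamental lemma for the primes in $[z,y)$, with weights supported up to $N^\kappa$. Then $\M(s^\pm)=(1+O_\theta(\eta))\zeta/\eta$, and on $\Omega$
\begin{gather*}
U_{\{i\}}^2s^-(x_i)\sigma(x_i)\le U^2Y_i\le U_{\{i\}}^2s^+(x_i)\sigma(x_i),\\
U^2Y_iY_j\le U_{\{i,j\}}^2s^+(x_i)s^+(x_j)\sigma(x_i)\sigma(x_j)\qquad(i\ne j).
\end{gather*}
Apply Lemma \ref{Lindep}(a) to the first line, where the level is $3\kappa+\theta<1$. Apply Lemma \ref{Lindep}(c) to the second, where $F$ has level $4\kappa=\delta/4$. The mean values factor, since different factors involve different variables or different primes. By \eqref{Msigma} and \eqref{UT},
\[
\E Y_i=(C'+O_\theta(\eta))\rho,\qquad\E Y_iY_j\le(C'^2+O_\theta(\eta))\rho^2\quad(i\ne j).
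\]
Hence, for every set $I$ of indices,
\[
\E\Bigl(\sum_{i\in I}Y_i-C'\rho|I|\Bigr)^2\ll_\theta\eta(k\rho)^2+2^{2/\eta}k\rho .
\]
Since $C'\le2/\theta+o(1)$ and $k\rho\asymp\sqrt{\log k}$, this gives \eqref{P3} when $\eta$ is small and $k$ is large. Lemma \ref{Lsieve} is proved.

\section{Proof of Lemma \ref{Llevel}. Completion of the proof of Theorem \ref{th2}}\label{sec5}

Write $e(x)=e^{2\pi ix}$. Let $n\sim K$ mean $K<n\le2K$, let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and let a bar denote the inverse modulo the denominator.

We quote the following refinement of \cite[Theorem 12]{DI}. It is Pascadi's bound for multilinear forms of incomplete Kloosterman sums in \cite{Pas1}, taken with $s=1$ and applied to the coefficients of \cite[Theorem 3]{Pas1}. Both results are restated in \cite[Section 3]{Pas2}. We have weakened the exponent coming from the exceptional spectrum from $7/32$ to $1/2$.

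\smallskip\noindent
{\bf Proposition} (Pascadi). {\it Fix an integer $h\ne0$ and smooth compactly supported functions $\Phi$ on $\mathbb R$ and $\Psi$ on $(0,\infty)$. Let $C,D,H,K,L,R\ge1/2$ with $K\ll HL$ and $R\gg L^2$, and let $\omega\in\mathbb R$, $q\in\mathbb N$. For each $r$ in a set $\mathcal R\subseteq(R,2R]$ of integers, let $|w_r|\le1$, choose coprime integers $\ell_1,\ell_2\sim L$, and put
\[
a_{n,r}=\sum_{j_1\ell_1-j_2\ell_2=n}\Phi\Bigl(\frac{j_1}H\Bigr)\Phi\Bigl(\frac{j_2}H\Bigr)e\bigl((j_1-j_2)\omega\bigr).
\]
Then, for every $\eps'>0$,
\begin{multline*}
\Biggl|\sum_{r\in\mathcal R}w_r\sum_{n\sim K}a_{n,r}\sum_{\substack{c,d\\(rd,c)=1}}\Psi\Bigl(\frac cC\Bigr)\Psi\Bigl(\frac dD\Bigr)e\Bigl(\frac{hn\overline{rd}}c\Bigr)\Biggr|^2\\
\ll(CDHLR)^{\eps'}\sum_{r\in\mathcal R}A_r^2\,\Bigl\{D^2KR+\Bigl(1+\frac{C^2}{R^2Y}\Bigr)^{1/2}C(C+DR)(R+K)\Bigr\},
\end{multline*}
where}
\[
A_r^2=\sum_{n\sim K}|a_{n,r}|^2+K\Bigl(\frac HL+\frac{H^2}{L^2}\Bigr),\quad
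Y=\max\Bigl(1,\frac{KH}{(H+L)L(q+H\|q\omega\|)}\Bigr).
\]

\smallskip
Fix $0<\eps<1/8$. It suffices to prove \eqref{level} with $\theta_1=3/8-\eps$, $\theta_2=1/4-\eps$ and $\delta$ small in terms of $\eps$. We reduce it to the exponential sum that also lies behind the exponent $5/8$ in \cite{Pas2}. Write $X\preceq X'$ for $|X|\ll N^{O(\delta)}X'$, with an absolute constant in the exponent.

Split $c,d,\ell$ into classes modulo $q$ and into ranges $c\sim C$, $d\sim D$, $\ell\sim M$. There are $\preceq1$ pieces, and
\begin{equation}\label{ranges}
C\le N^{5/8-2\eps},\qquad D\le N^{3/8-\eps},\qquad M\le N^{1/4-\eps}.
\end{equation}
By Poisson summation and the Chinese remainder theorem, the expression in brackets in \eqref{level} equals
\[
\sum_{j\ne0}e\Bigl(\frac{ja\overline{d\ell c}}q-\frac{jh\overline{qd\ell}}c\Bigr)\int W\Bigl(\frac{qd\ell cv}N\Bigr)e(-jv)\,dv .
\]
On each piece, $a\overline{d\ell c}$ is a fixed class $a'$ modulo $q$. Put $H_0=CDM/N$. The integrand is supported on $v\asymp1/(qH_0)$.

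Insert a smooth dyadic partition of unity $\Phi(j/H)$, where $\Phi$ is real, even and zero near $0$. By the decay of the Fourier transform of $W$, the terms with $H>N^{2\delta}H_0$ are negligible. So we may assume that
\begin{equation}\label{Hrange}
1\le H\le N^{2\delta}H_0\le MN^{2\delta-3\eps}\le M .
\end{equation}
Fix $v$ and put $\omega=a'/q-v$, so that $q+H\|q\omega\|\preceq1$. Separate the variables in $W(qd\ell cv/N)$ by Mellin inversion. This only multiplies the coefficients by numbers of modulus $1$. By Cauchy's inequality in $c$ and $d$, the left side of \eqref{level} is then $\preceq\max H_0^{-1}(CD\,\Sigma)^{1/2}$, apart from a negligible error, where
\[
\Sigma=\sum_{(qd,c)=1}\Psi\Bigl(\frac cC\Bigr)\Psi\Bigl(\frac dD\Bigr)\Biggl|\sum_{\substack{\ell\sim M\\(\ell,c)=1}}\beta_\ell\sum_j\Phi\Bigl(\frac jH\Bigr)e\Bigl(j\omega-\frac{jh\overline{qd\ell}}c\Bigr)\Biggr|^2 .
\]
Here $\Psi$ is a fixed smooth majorant of $1_{[1,2]}$, and the maximum is over the pieces, $H$, $v$ and $|\beta_\ell|\le1$. We shall show that
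\begin{equation}\label{goal}
\Sigma\preceq CDM^2N^{-\eps}.
\end{equation}
This gives the bound $N^{1-\eps/2+O(\delta)}$ in \eqref{level}, which is sufficient.

Expand the square, with variables $(\ell,j_1)$ and $(\ell',j_2)$. The equation $j_1\ell'=j_2\ell$ has $\preceq HM$ solutions. They contribute $\preceq CDHM$, which is acceptable by \eqref{Hrange}.

In the remaining terms write $\ell=g\ell_2$ and $\ell'=g\ell_1$ with $(\ell_1,\ell_2)=1$, and put
\[
L=M/g,\qquad r=qg\ell_1\ell_2,\qquad n=j_1\ell_1-j_2\ell_2 .
\]
The phase depending on $c,d$ is $e(-hn\overline{rd}/c)$, and the coprimality condition is $(rd,c)=1$. The terms with $n<0$ are the complex conjugates of those with $n>0$.

Fix $g\le2M$ and dyadic ranges $n\sim K$, $r\sim R$. Then $R\asymp qML\gg L^2$ and $K\ll HL\ll R$. Each $r$ arises from at most $\tau(r)$ pairs $(\ell_1,\ell_2)$. So the contribution of $g$ splits into $\preceq1$ sums to which the Proposition applies. Let $\Sigma_g$ be one of them.

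Put $E=H+L$ and $P=1+K/L\ll H$. Each $n$ has $O(E/L)$ representations as $j_1\ell_1-j_2\ell_2$, and $O(HP)$ pairs $(j_1,j_2)$ give $|n|\le2K$. Since $|\mathcal R|\ll L^2$, we get
\[
\sum_rA_r^2\ll LHEP .
\]
Considering $K\ge L$ and $K<L$ separately, we also find that $1/Y\preceq E/(PH)$. Hence $PY^{-1/2}\preceq E^{1/2}$, and the Proposition gives
\[
|\Sigma_g|^2\preceq LH^2E\,(D^2R^2+C^2R+CDR^2)+LHE^{3/2}C^2(C+DR).
\]
Multiply by $g^2=M^2/L^2$. Using $R\preceq ML$, $L\le M$, $E\ll M$ and $E\ll HL$, and then $H\preceq H_0=CDM/N$, we obtain
\begin{align*}
g^2|\Sigma_g|^2&\preceq M^2H^2\bigl(D^2M^4+C^2M^2+CDM^4+C^3M^{1/2}\bigr)+M^2H\,C^2DM^{5/2}\\
&\preceq M^2H_0^2\bigl(D^2M^4+C^2M^2+CDM^4+C^3M^{1/2}+NCM^{3/2}\bigr).
\end{align*}
By \eqref{ranges}, the five terms in the last bracket are at most
\[
N^{7/4},\quad N^{7/4},\quad N^{2-7\eps},\quad N^{2-13\eps/2},\quad N^{2-7\eps/2},
\]
and so each is at most $N^{2-2\eps}$. Thus $\Sigma_g\preceq g^{-1}MH_0N^{1-\eps}=g^{-1}CDM^2N^{-\eps}$. Summing over $g$ gives \eqref{goal}. This proves Lemma \ref{Llevel}, and with it Theorems \ref{th2} and \ref{th1}.

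\end{document}
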